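\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Algebraic dimension and constant holomorphic sectional curvature]{Hermitian manifolds of large algebraic dimension with constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constant holomorphic sectional curvature conjecture predicts that a compact Hermitian manifold whose Chern holomorphic sectional curvature is constant is K\"ahler or Chern flat. It has recently been proved when the constant is non-zero. For the constant zero it is true in dimensions at most $3$ and in Fujiki's class ${\mathcal C}$, false in dimensions at least $7$, and open in between. We prove the conjecture, in every dimension $n$ and with no condition on the metric, for all manifolds of algebraic dimension at least $n-1$. We also prove it in algebraic dimension $n-2$, unless the general fiber of the algebraic reduction is a surface of class VII, and for several other classes of fibered manifolds. The proof combines a plurisubharmonicity property of the volume of the fibers with the minimal model program for the base.
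\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

Let $(M^n,g)$ be a connected Hermitian manifold, with Chern connection $\nabla$ and Chern curvature $R$. Its holomorphic sectional curvature is the function $H(X)=R_{X\bar XX\bar X}/|X|^4$ on non-zero vectors of type $(1,0)$. The study of Hermitian space forms has been guided by the following problem.

\begin{conjecture}[{\bf Constant Holomorphic Sectional Curvature Conjecture}] \label{conj}
If $M$ is compact and $H$ is equal to a constant $c$, then $g$ is K\"ahler or Chern flat.
\end{conjecture}

Both alternatives are well understood. The first gives the complex space forms. By Boothby \cite{Boothby}, the second gives compact quotients of complex Lie groups with left-invariant metrics.

For surfaces the conjecture is due to Balas and Gauduchon \cite{BG} and to Apostolov, Davidov, and Mu\v{s}karov \cite{ADM}. Much of the later work imposes a condition on the metric. For example, Wang and Zheng \cite{WZ1} treated balanced fourfolds with parallel Bismut torsion, and the restriction on the dimension was then removed in \cite{WZ2} (see also \cite{HW} for $c\neq 0$). Very recently Wang and Zheng \cite{WZ3} settled the case $c\neq 0$ in full, so only $c=0$ is left.

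For $c=0$ and arbitrary metrics, Chen and Zheng \cite{CZ} proved that compact threefolds with $H=0$ are Chern flat. Qin and Tian \cite{QT} proved that a metric with $H=0$ on a compact manifold in Fujiki's class ${\mathcal C}$ is K\"ahler and flat. They also found compact examples with $H=0$ and $R\neq 0$ in every dimension $n\geq 7$. Thus the conjecture is open for $4\leq n\leq 6$, and in general one has to ask on which complex manifolds it holds.

We approach this question through the algebraic dimension $a(M)$, the transcendence degree of the field of meromorphic functions. Recall that the {\em algebraic reduction} of $M$ is a meromorphic map onto a projective manifold of dimension $a(M)$ that identifies the two function fields. The case $a(M)=n$ is contained in \cite{QT}. Our main result is the following.

\begin{theorem} \label{thm1}
Let $(M^n,g)$ be a compact Hermitian manifold with $H=0$. Suppose that
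\begin{enumerate}
\item $a(M)\geq n-1$, or
\item $a(M)=n-2$, and the general fiber of the algebraic reduction is not bimeromorphic to a surface of class {\em VII}.
\end{enumerate}
Then $g$ is Chern flat.
\end{theorem}

In contrast with class ${\mathcal C}$, non-K\"ahler solutions do occur here, starting with the Iwasawa threefold. Some lower bound on $a(M)$ is needed, since the product of the sevenfold of \cite{QT} with an abelian variety has $a(M)\geq n-7$.

Theorem \ref{thm1} will be deduced from a statement about fibrations. By a {\em Calabi--Yau manifold} we mean a compact K\"ahler manifold whose real first Chern class is zero; tori are included. We call a compact complex manifold a {\em model} if it is Calabi--Yau or admits a Chern flat metric. A {\em meromorphic fibration} is a dominant meromorphic map $f:M\dashrightarrow B$ to a compact complex manifold of smaller dimension, with irreducible general fibers. The word ``general'' refers to a non-empty Zariski open subset of $B$.

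\begin{theorem} \label{thm2}
Let $(M^n,g)$ be a compact Hermitian manifold with $H=0$, and let $f:M\dashrightarrow B$ be a meromorphic fibration whose general fibers are bimeromorphic to models. Then $g$ is Chern flat in each of the following cases:
\begin{enumerate}
\item $B$ is Moishezon and the models are Calabi--Yau;
\item $\dim B\leq 2$;
\item $f$ is a holomorphic submersion, and $B$ is a threefold or belongs to class ${\mathcal C}$.
\end{enumerate}
\end{theorem}

Here is an outline of the proof. At the start the metric has no relation to $f$. We first show that $H\leq 0$ forces the general fibers to be flat and totally geodesic. For Calabi--Yau fibers this is the integrated Chern--Lu comparison used by Qin and Tian. The vertical directions are then maximum points of $H$, and the second order condition at these points makes the volume of the fibers plurisubharmonic on $B$. The volume is therefore constant, and the equality case shows that $R$ is pulled back from a metric with $H=0$ on an open part of $B$. This is done in \S 3, and cases (2) and (3) follow in \S 4.

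Case (1), which is treated in \S 5, needs more. The leaf space of the fibration is a Moishezon orbifold, which is not known in advance to have a finite manifold cover. The condition $H=0$ does not directly forbid rational curves passing through orbifold points, so the argument of \cite{QT} does not apply to it. We show instead that $M$ has a multisection near every fiber of a Mori contraction, and that the rational curves of this multisection lie in $M$, where they are forbidden. The minimal model program then shows that the leaf space is projective with nef orbifold canonical class. This last step follows the known proof that Moishezon spaces without rational curves are projective \cite{BCHM, VP}.

Together with \cite{WZ3}, the proof gives a complete list of local models when $a(M)\geq n-1$.

\begin{corollary} \label{cor}
Let $(M^n,g)$ be a compact Hermitian manifold with constant Chern holomorphic sectional curvature and $a(M)\geq n-1$. Then one of the following holds:
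\begin{enumerate}
\item $g$ is K\"ahler, and $(M,g)$ is a complex space form.
\item $g$ is non-K\"ahler and Chern flat, and the universal cover of $M$ is the product of a complex Heisenberg group and a (possibly trivial) vector group, with a left-invariant metric.
\end{enumerate}
\end{corollary}

We do not settle Conjecture \ref{conj} in dimensions $4$, $5$, and $6$. Our method needs a fibration, and the class VII fibers in Theorem \ref{thm1} are not handled. What we obtain is that a four-dimensional counterexample must have $a(M)\leq 1$, or else $a(M)=2$ with fibers of class VII.

\section{Preliminaries}

We write $\langle \,,\rangle$ for the Hermitian product, linear in the first argument, and $T$ for the torsion of $\nabla$. Components refer to a unitary frame, repeated indices are summed, and indices after a comma denote covariant derivatives. Gauduchon's torsion form $\eta$ has components $\eta_i=T^k_{ki}$, and $g$ is balanced when $\eta=0$. We will use the standard identities
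\begin{equation} \label{eq:basic}
T^{\ell}_{ik,\bar j}=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell}, \qquad \qquad \int_M Z^i_{\ ,i}=\int_M \eta_iZ^i ,
\end{equation}
the second one for vector fields $Z$ of type $(1,0)$ on a compact manifold. The four Ricci tensors are
$$ \rho^{(1)}_{i\bar j}=R_{i\bar jk\bar k},\quad \rho^{(2)}_{i\bar j}=R_{k\bar ki\bar j},\quad \rho^{(3)}_{i\bar j}=R_{i\bar kk\bar j},\quad \rho^{(4)}_{i\bar j}=R_{k\bar ji\bar k}. $$
Let $\rho$ be the closed $(1,1)$-form given by $\rho^{(1)}$, let $S$ be its trace, and put $\chi=\eta_{i,\bar i}$. By (\ref{eq:basic}), $\eta_{i,\bar j}=\rho^{(1)}_{i\bar j}-\rho^{(4)}_{i\bar j}$. If $H=0$, then polarization gives $R_{X\bar YX\bar Y}=0$ for all $X$, $Y$, and hence
\begin{equation} \label{eq:ricci}
\rho^{(1)}+\rho^{(2)}+\rho^{(3)}+\rho^{(4)}=0, \qquad \chi=2S .
\end{equation}
Since $\int_M\chi=\int_M|\eta|^2$, a compact Chern flat manifold is balanced. On such a manifold every holomorphic vector field $Z$ is parallel, because $\Delta|Z|^2=|\nabla Z|^2$. Here $\Delta\psi=\psi_{,i\bar i}$.

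By Gauduchon's theorem, a compact Hermitian manifold carries a function $w>0$ with $\int_M w\,\Delta\psi=0$ for all $\psi$. The following inequality goes back to Balas \cite{Balas}.

\begin{lemma} \label{lemdeg}
If $M$ is compact and $H=0$, then $\int_M wS\geq 0$.
\end{lemma}

\begin{proof}
Put $\xi=\eta-\partial\log w$. By (\ref{eq:basic}), $\int w\,\alpha_{i,\bar i}=\int w\langle\alpha,\xi\rangle$ for every $(1,0)$-form $\alpha$. The choice $\alpha=\xi$ gives $\int w\chi=\int w|\xi|^2$. Now use (\ref{eq:ricci}).
\end{proof}

Along a holomorphic curve $\gamma(t)$ in $M$ one has
\begin{equation} \label{eq:curve}
\partial_t\partial_{\bar t}|\gamma'|^2=|\nabla_t\gamma'|^2-R_{\gamma'\overline{\gamma'}\gamma'\overline{\gamma'}}.
\end{equation}
Suppose that $H\leq 0$. Then $|\gamma'|^2$ is subharmonic, so $M$ contains no rational curves. If $M$ is compact, it follows by resolution of indeterminacies that every meromorphic map from a complex manifold to $M$ is holomorphic. We also recall the Gauss equation: the holomorphic sectional curvature of a complex submanifold in a unit direction $s$ is $H(s)-|(\nabla_ss)^{\perp}|^2$.

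\begin{lemma} \label{lemkilling}
Let $h_{i\bar j}$ be a tensor, not necessarily Hermitian, on a compact Chern flat manifold. If $h_{i\bar j,k}+h_{k\bar j,i}=0$, then $h_{i\bar j,k}=0$.
\end{lemma}

\begin{proof}
The metric is balanced, and barred and unbarred derivatives commute. Two integrations by parts give
$$ \int h_{i\bar j,k}\overline{h_{i\bar j,k}}=-\int h_{i\bar j,k}\overline{h_{k\bar j,i}}=\int h_{i\bar j,\bar ik}\overline{h_{k\bar j}}=-\int h_{i\bar j,\bar i}\overline{h_{k\bar j,\bar k}}\leq 0, $$
and the lemma follows.
\end{proof}

The next lemma adapts the comparison argument of \cite{QT} to maps and to Chern flat domains.

\begin{lemma} \label{lemmodel}
Let $(M,g)$ be a Hermitian manifold with $H\leq 0$, let $F$ be a model, and let $u:F\to M$ be a holomorphic map that is immersive at some point. Then $u$ is an immersion and $h=u^{\ast}g$ is Chern flat. If $F$ is Calabi--Yau, then $h$ is also K\"ahler.
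\end{lemma}

\begin{proof}
Let $g_0$ be a Ricci flat K\"ahler metric on $F$ in the Calabi--Yau case, and a Chern flat metric otherwise. Then $g_0$ is balanced and its four Ricci tensors vanish. In this proof commas refer to its Chern connection $\nabla^0$.

For a tangent vector $s$ of $F$, choose a holomorphic curve $\gamma$ with $\gamma'(0)=s$ and $\nabla^0_t\gamma'(0)=0$. Put $X=du(s)$ and $A(s)=\nabla_t(u\circ\gamma)'(0)$. Computing $\partial_t\partial_{\bar t}|(u\circ\gamma)'|^2$ once with $\nabla^0$ and once by (\ref{eq:curve}), we get
$$ h_{s\bar s,s\bar s}-\langle R^0(s,\bar s)s,s\rangle_h=|A(s)|^2-R_{X\bar XX\bar X}. $$
Average over the $g_0$-unit sphere. The second term on the left gives Ricci contractions of $R^0$, which vanish. The first gives a multiple of $h_{i\bar i,k\bar k}+h_{i\bar k,k\bar i}$, whose integral over $F$ is zero. Hence $A(s)=0$ and $R_{X\bar XX\bar X}=0$ for all $s$. Since $h_{s\bar e,s}=\langle A(s),du(e)\rangle$ for every vector $e$, we obtain
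\begin{equation} \label{eq:killing}
h_{i\bar j,k}+h_{k\bar j,i}=0.
\end{equation}

We claim that $R^0=0$. Only the case of a K\"ahler $g_0$ needs an argument. On the dense open set where $h>0$, the metric $h$ has zero holomorphic sectional curvature by the Gauss equation. By (\ref{eq:killing}), its Chern connection has symmetric part $\nabla^0$. So for fixed $s$ the conjugate linear map $\lambda(e)=R^0(s,\bar e)s$ also equals $R^h(s,\bar e)s$. The first expression shows that $\langle\lambda e,e'\rangle_{g_0}$ is symmetric in $e,e'$. The second shows that $\langle\lambda e,e'\rangle_h$ is skew-symmetric. Thus
$$|\lambda|^2_{g_0}=\mbox{tr}(\lambda^2)=-|\lambda|^2_h .$$
So $\lambda=0$, and the claim follows.

Now Lemma \ref{lemkilling} shows that $h$ is $\nabla^0$-parallel. Therefore $h$ is positive definite everywhere, and $\nabla^0$ is its Chern connection.
\end{proof}

This proof uses only local computations and Stokes' theorem. It therefore applies as well to the identity map of a compact Ricci flat K\"ahler orbifold.

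\section{Fibrations on manifolds with $H\leq 0$}

In this section $(M,g)$ is a Hermitian manifold with $H\leq 0$. We first study a family of models over a disc ${\mathbb D}$ with coordinate $z$. We differentiate fiber integrals by means of horizontal lifts, as is customary for K\"ahler families (see for instance \cite{Schumacher}).

Let $\pi:X\to{\mathbb D}$ be a proper holomorphic submersion whose fibers $X_z$ are models. Let $u:X\to M$ be a holomorphic map that is immersive, as a map on $X$, at some point of each fiber. Put $E=\ker d\pi$. By Lemma \ref{lemmodel}, the form $u^{\ast}g$ restricts to a metric $h$ on $E$, which is Chern flat on each fiber. So $\partial_z$ has a unique smooth lift $v$ orthogonal to $E$. Put $N=|v|^2\geq 0$, and let $V(z)$ be the volume of $(X_z,h)$. In local coordinates $(z,x^1,\ldots,x^k)$ write
$$ v=\partial_z+v^a\partial_a, \qquad \kappa=-(\partial\overline\partial\log\det h)(v,\bar v). $$
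Thus $\kappa$ is the curvature of $\det E$ in the direction $v$.

\begin{lemma} \label{lemvol}
The function $V$ is subharmonic. If $V$ is constant, then $v$ is holomorphic, $\kappa=0$, and $N$ is a positive constant on each fiber.
\end{lemma}

\begin{proof}
The form $\beta=\overline\partial v$ takes values in $E$. For a unitary frame $\{e_a\}$ of $E$, set
$$ \mu_{ab}=\langle\beta(\bar e_a),e_b\rangle,\qquad \phi=\beta(\bar v). $$
The symbols $\dv$, $\grad$, and $\Delta$ will refer to the fibers, with $\grad N=(\bar e_aN)e_a$. As the fibers are balanced, the Chern divergence agrees with the divergence for the volume form.

We first work on the open set where $u$ is an immersion, which has full measure in every fiber. There $u^{\ast}g$ is a metric with $H\leq 0$, and we denote its connection and curvature by $\nabla$ and $R$. The fibers are flat, so the Gauss equation gives $H(s)=0$ and $(\nabla_ss)^{\perp}=0$ for vertical $s$. For any $Z$ of type $(1,0)$,
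\begin{equation} \label{eq:second}
\langle\nabla_Zs,v\rangle=-\langle s,\beta(\bar Z)\rangle,\qquad \nabla_Zv=(Z\log N)\,v .
\end{equation}
The first identity shows that $\mu$ is skew-symmetric. The second gives
$$ R(Z,\bar W)v=\nabla_Z\big(\beta(\bar W)\big)-\beta(\nabla_Z\bar W)-(Z\log N)\,\beta(\bar W)-(\partial\overline\partial\log N)(Z,\bar W)\,v. $$
We use this formula together with (\ref{eq:second}), the relation $\nabla_{e_a}\bar v=\overline{\beta(\bar e_a)}$, and $\overline{\mu_{ab}}\mu_{ba}=-|\mu|^2$. The result is
$$ R_{a\bar av\bar v}=-|\mu|^2-\Delta N+\frac{|\grad N|^2}{N},\qquad R_{a\bar vv\bar a}=\dv\phi+|\mu|^2-\frac{\langle\phi,\grad N\rangle}{N}. $$
The curvature formula for the holomorphic subbundle $E$ gives
$$ R_{v\bar va\bar a}=\kappa+\frac{|\phi|^2}{N}. $$

For $Z=s+tv$, the quantity $R_{Z\bar ZZ\bar Z}$ is non-positive and vanishes at $t=0$. Averaging over the argument of $t$ and taking the coefficient of $|t|^2$, we find
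$$ R_{v\bar vs\bar s}+R_{s\bar sv\bar v}+2\re R_{s\bar vv\bar s}\leq 0 . $$
Summation over $s=e_a$ yields
\begin{equation} \label{eq:kappa}
-\kappa\ \geq\ |\mu|^2+\frac{|\phi-\grad N|^2}{N}-\Delta N+2\re\dv\phi .
\end{equation}

Next we differentiate $V$. Let $\ell=v(\log\det h)+\partial_av^a$ be the logarithmic derivative of the fiber volume form along $v$. For any smooth function $\psi$ we have $\partial_z\int_{X_z}\psi=\int_{X_z}(v\psi+\ell\psi)$, together with the conjugate formula. Since $\phi=(\bar vv^a)\partial_a$,
\begin{equation} \label{eq:ell}
\bar v\ell=-\kappa+\phi(\log\det h)+\partial_a\phi^a-\partial_a\overline{v^b}\,\partial_{\bar b}v^a=-\kappa+\dv\phi+|\mu|^2 .
\end{equation}
Combining (\ref{eq:kappa}) and (\ref{eq:ell}), we obtain
$$ \partial_z\partial_{\bar z}V=\int_{X_z}\big(|\ell|^2+\bar v\ell\big)\ \geq\ \int_{X_z}\Big(|\ell|^2+2|\mu|^2+\frac{|\phi-\grad N|^2}{N}\Big)\ \geq\ 0 . $$

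If $V$ is constant, then $\ell=0$, $\mu=0$, and $\phi=\grad N$ on all of $X$. As $\mu=0$, the functions $v^a$ are holomorphic in $x$, and so are the functions $\phi^a=\partial_{\bar z}v^a$. Hence $\phi$ is parallel on each fiber. It vanishes at a maximum point of $N$ on that fiber, so $\phi=0$. Thus $\beta=0$ and $N$ is constant on each fiber. This constant is positive because $u$ is immersive at a point of the fiber. Finally, (\ref{eq:ell}) gives $\kappa=0$.
\end{proof}

\begin{proposition} \label{propsplit}
Let $(M,g)$ be compact with $H\leq 0$, and let $f:M\dashrightarrow B$ be a meromorphic fibration whose general fibers are bimeromorphic to models. Then the following hold.
\begin{enumerate}
\item Over a dense Zariski open set $B^{\circ}\subset B$, the map $f$ is a proper holomorphic submersion $M^{\circ}\to B^{\circ}$. Its fibers are isomorphic to the given models and all have the same volume.
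\item There is a $\nabla$-parallel splitting $TM=E\oplus E^{\perp}$ on $M$, with $E=\ker df$ on $M^{\circ}$, and $E$ is flat.
\item There is a Hermitian metric $g_B$ on $B^{\circ}$ for which $df:E^{\perp}\to f^{\ast}TB^{\circ}$ is a holomorphic isometry.
\end{enumerate}
In particular $R=f^{\ast}R^{B}$ on $M^{\circ}$, where $R^B$ is the Chern curvature of $g_B$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the normalization of the graph of $f$, with projections $u:\Gamma\to M$ and $\pi:\Gamma\to B$. Choose $B^{\circ}$ so that $\pi$ is flat over it, and so that each fiber $\Gamma_y$, $y\in B^{\circ}$, is normal, is bimeromorphic to a model $F_y$, and meets the locus where $u$ is an isomorphism. The induced map $F_y\dashrightarrow M$ is holomorphic, and it is an immersion by Lemma \ref{lemmodel}. Hence $F_y$ and $\Gamma_y$ are both the normalization of $u(\Gamma_y)$. So $\Gamma_y\cong F_y$, and $\pi$ is a submersion over $B^{\circ}$.

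By Lemma \ref{lemvol}, applied to embedded discs, the fiber volume $V$ is plurisubharmonic on $B^{\circ}$. It is also bounded. Indeed, by the flattening theorem \cite{Hironaka} these fibers belong to a flat family over a compact space, and volumes vary continuously in such a family. So $V$ extends to a plurisubharmonic function on $B$, and it is constant.

The second part of Lemma \ref{lemvol} now applies to every disc in $B^{\circ}$. Since $N>0$, the map $u$ is a local isomorphism on $\pi^{-1}(B^{\circ})$. Being bimeromorphic, it is an open embedding there. Its image $M^{\circ}$ contains the complement of a proper analytic subset of $M$. This proves (1).

From now on let $v$ be the horizontal lift of a local holomorphic vector field on $B^{\circ}$. The expression $(\overline\partial v)(\bar W)$ is tensorial in $v$ and $W$. It vanishes when $W$ is vertical and when $W=v$, so it vanishes identically by polarization. Thus $E=\ker df$ and $E^{\perp}$ are both holomorphic on $M^{\circ}$, and therefore parallel. The orthogonal projection onto $E$ is holomorphic and bounded. It extends to $M$ by the Riemann extension theorem, and remains parallel by continuity. Statement (3) holds because $|v|$ is constant on the fibers. In particular $v$ is parallel along the fibers.

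It remains to see that $E$ is flat. Let $a,b,d$ be vertical indices. We have $R_{a\bar b}=0$ on $E$ since the fibers are flat. For $Z=s+tv$ with $s$ vertical,
$$ 0\ \geq\ R_{Z\bar ZZ\bar Z}=2\re\big(tR_{v\bar ss\bar s}\big)+|t|^2R_{v\bar vs\bar s}+|t|^4R_{v\bar vv\bar v}. $$
So $R_{v\bar ss\bar s}=0$ and $R_{v\bar vs\bar s}\leq 0$. The trace of the latter form is $\kappa=0$. Hence $R_{v\bar v}=0$ on $E$, and by polarization the same holds for any two horizontal vectors.

Finally, consider the tensor $\tau_{a\bar b}=\langle T(v,e_a),e_b\rangle$ on a fiber. By (\ref{eq:basic}), $\tau_{a\bar b,\bar d}=-R_{v\bar da\bar b}$. This is skew-symmetric in $b$ and $d$, because $R_{v\bar ss\bar s}=0$. Lemma \ref{lemkilling}, applied to the adjoint of $\tau$, gives $R_{v\bar da\bar b}=0$. So $E$ is flat on $M^{\circ}$, and hence on $M$.
\end{proof}

\section{Submersions and fibrations with $\dim B\leq 2$}

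We return to the case $H=0$. The metric $g_B$ of Proposition \ref{propsplit} then has zero holomorphic sectional curvature, and Theorem \ref{thm2} asserts that it is flat.

\begin{proposition} \label{proplow}
Theorem \ref{thm2} holds in cases {\em (2)} and {\em (3)}.
\end{proposition}

\begin{proof}
In case (3), continuity shows that $E=\ker df$ on all of $M$ and that $g_B$ extends to a metric on $B$ with $H=0$. This metric is flat by the theorems of Chen--Zheng \cite{CZ} and Qin--Tian \cite{QT} quoted in \S 1.

In case (2) there is nothing to prove unless $\dim B=2$. The metric $g_B$ need not extend to $B$, so we cannot quote \cite{BG}, and we carry out an integration argument of the same kind on $B^{\circ}$. In the rest of this proof $\omega$, $\eta$, $\rho$, and $\chi$ refer to $g_B$, where $\omega$ is the K\"ahler form. Their pullbacks extend smoothly to $M$, since they are obtained from $g$, $T$, and $R$ by projecting to $E^{\perp}$ and taking traces.

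Let $\omega_E$ be the K\"ahler form of $E$, extended by zero on $E^{\perp}$, and let $k$ be the rank of $E$. Let $\theta$ be a $3$-form on $B^{\circ}$ whose pullback extends smoothly to $M$. The fiber integral of $\omega_E^k$ is a positive constant, so the fiber integral of $d(\omega_E^k)$ is zero. Therefore $\int_Md(f^{\ast}\theta\wedge\omega_E^k)=0$ gives
\begin{equation} \label{eq:stokes}
\int_{B^{\circ}}d\theta=0 .
\end{equation}

Put $\Phi=-\sqrt{-1}\,\overline\partial\eta$, the $(1,1)$-form with components $\eta_{i,\bar j}$, and let $q=\frac12(\Phi+\overline\Phi)-\rho$. By (\ref{eq:ricci}), the components of $q$ are $\frac14(\rho^{(1)}+\rho^{(2)}-\rho^{(3)}-\rho^{(4)})$. This is the contraction of the part of $R^B$ that is skew-symmetric in the unbarred and in the barred indices. In dimension $2$ such a contraction is a multiple of the metric, and taking the trace gives $q=\frac{\chi}{4}\omega$. Applying (\ref{eq:stokes}) to $\rho\wedge\eta$ and to $\eta\wedge d\overline\eta$, we get
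$$ \frac18\int_{B^{\circ}}\chi^2\omega^2=\int_{B^{\circ}}q\wedge\Phi=\frac12\int_{B^{\circ}}\overline\Phi\wedge\Phi=-\frac12\int_{B^{\circ}}\partial\eta\wedge\overline{\partial\eta}\ \leq\ 0 . $$
So $\chi=0$. Applying (\ref{eq:stokes}) to $\sqrt{-1}\,\overline\eta\wedge\omega$ gives $\int|\eta|^2\omega^2=\int\chi\,\omega^2=0$. Thus $g_B$ is a K\"ahler metric with $H=0$, and it is flat.
\end{proof}

\section{Calabi--Yau fibrations over Moishezon manifolds}

\begin{proposition} \label{propmoi}
Theorem \ref{thm2} holds in case {\em (1)}. Moreover, $g_B$ is K\"ahler.
\end{proposition}

We use the terminology of \cite{KM} and the following results. Let $(X,\Theta)$ be a quasi-projective klt pair with $\Theta\geq 0$. Let $\gamma:X\to Z$ be a projective surjective morphism with connected fibers onto a normal variety, such that $-(K_X+\Theta)$ is $\gamma$-ample. Then:
\begin{enumerate}
\item[(a)] $R^i\gamma_{\ast}\OO_X=0$ for $i>0$, by relative Kawamata--Viehweg vanishing;
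\item[(b)] $\gamma_{\ast}:\pi_1(X)\to\pi_1(Z)$ is an isomorphism \cite{Takayama};
\item[(c)] every fiber of $\gamma$ is rationally chain connected \cite{HM}.
\end{enumerate}
We also use the minimal model program of \cite{BCHM}:
\begin{enumerate}
\item[(d)] if $(X,\Theta)$ is a projective ${\mathbb Q}$-factorial klt pair with $\Theta$ big, then a finite sequence of $(K_X+\Theta)$-negative divisorial contractions and flips leads to a pair with nef log canonical divisor or to a Mori fiber space.
\end{enumerate}

For the rest of the section we work under the hypotheses of Proposition \ref{propmoi}, and $k$ is the rank of $E$. The conclusion can be checked on a finite unramified cover of $M$. We begin with the leaf space of $E$.

\vspace{0.25cm}

\noindent {\bf Claim 1.} After passing to a finite unramified cover of $M$, the leaf space $Y$ of $E$ is a compact Moishezon orbifold. Its underlying space carries a flat complex vector bundle of rank $k$ with a parallel lattice $\Lambda$. Over suitable orbifold charts $D/I$ of $Y$,
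\begin{equation} \label{eq:chart}
M\cong(D\times\TT)/I,\qquad \TT=\C^k/\Lambda ,
\end{equation}
where $I$ is a finite subgroup of $\TT$, acting effectively on $D$ and by translations on $\TT$. In such a chart the projection $TM\to E$ has the form $dx+\alpha$, where $x$ is the linear coordinate on $\TT$ and $\alpha$ is an $I$-invariant holomorphic $\C^k$-valued $1$-form on $D$.

\begin{proof}
By Proposition \ref{propsplit}, Lemma \ref{lemmodel}, and continuity, $E$ is a holomorphic Riemannian foliation of $M$ with flat K\"ahler leaves. The volume of leaves is lower semicontinuous, and it is constant on the dense set $M^{\circ}$. So every leaf has finite volume, and is therefore compact. A Riemannian foliation of a compact manifold with compact leaves has finite holonomy groups, and its leaf space is an orbifold \cite{Molino}. Here the leaf space is a complex orbifold bimeromorphic to $B$, so it is Moishezon. These properties pass to finite unramified covers of $M$.

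By Bieberbach's theorem, the translations in the fundamental group of a leaf form a lattice in each of its tangent spaces. On $M^{\circ}$, the flows of the holomorphic horizontal lifts $v$ map leaves biholomorphically onto leaves. Biholomorphisms between compact flat K\"ahler manifolds are affine, so these flows preserve the lattices. Since $\nabla_sv=0$ for vertical $s$, the lattices are parallel for the connection
$$ \nabla^{\Lambda}_Zs=\nabla_Zs-T(Z^{\perp},s) $$
on $E$, where $Z^{\perp}$ is the horizontal part of $Z$. This connection is defined on all of $M$. It is flat on $M^{\circ}$, hence on $M$. As $\pi_1(M^{\circ})\to\pi_1(M)$ is onto, its monodromy group lies in $\mbox{GL}(2k,{\mathbb Z})$. We pass to a finite cover on which the monodromy group is torsion free, and let $\Lambda$ be the lattice of the general leaf of this cover.

Along a leaf, $\nabla^{\Lambda}$ is the Levi-Civita connection of the leaf. Its holonomy there is finite, and hence trivial. So on a saturated tubular neighborhood of the leaf, $E$ has a $\nabla^{\Lambda}$-parallel frame. In particular the flat bundle and $\Lambda$ descend to $Y$. The frame consists of commuting holomorphic vector fields. They generate an action of $\TT$ with finite stabilizers, which is free on the general leaf. A holomorphic slice invariant under the stabilizer $I$ gives (\ref{eq:chart}). The coefficients of $\alpha$ do not depend on $x$, because they are holomorphic and $\TT$ is compact.
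\end{proof}

The space $Y$ has quotient singularities, so it is normal and locally ${\mathbb Q}$-factorial. For an irreducible subvariety $W\subset Y$, let $m(W)$ be the order of the stabilizer over a general point of $W$. Put $\Theta_Y=\sum_P(1-1/m(P))P$, the sum being over the prime divisors of $Y$. Then $(Y,\Theta_Y)$ is klt, and $K_Y+\Theta_Y$ is the orbifold canonical class. The next claim is the main step.

\vspace{0.25cm}

\noindent {\bf Claim 2.} Let $(X,\Theta)$ be a projective klt pair, and let $p:X\to Y$ be a bimeromorphic morphism. Assume that
\begin{equation} \label{eq:coeff}
\mbox{coeff}_P\,\Theta\ \geq\ 1-\frac{1}{m(p(P))}\qquad\mbox{for every prime divisor } P\subset X .
\end{equation}
Let $\gamma:X\to Z$ be a morphism with connected fibers onto a normal projective variety, such that $-(K_X+\Theta)$ is $\gamma$-ample. Then $p$ factors through $\gamma$.

\begin{proof}
It suffices to show that $p$ is constant on each fiber $W=\gamma^{-1}(z)$. Let $U$ be the preimage of a small contractible Stein neighborhood of $z$; we will shrink it freely. By (b), the local system $p^{\ast}\Lambda$ is trivial on $U$. By (a), $H^1(U,\OO)=H^2(U,\OO)=0$. Hence $\mbox{Pic}(U)=H^2(U,{\mathbb Z})$, and a holomorphic principal torus bundle on $U$ is determined by its Chern class.

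Let $m$ be a common multiple of the orders of the stabilizers, and put $G_m=\frac1m\Lambda/\Lambda$. By (\ref{eq:chart}), the fiberwise quotient $M/G_m$ is locally $(D/I)\times(\TT/G_m)$. Its pullback ${\mathcal P}_m$ to $U$ is therefore a principal $\TT/G_m$-bundle. Let $c_m\in H^2(U,\frac1m\Lambda)$ be its Chern class.

We first show that $c_m$ vanishes on every compact curve in $U$. Let $C$ be the normalization of such a curve. Locally on $C$, the map to $D/I$ lifts to $D$ after a cyclic ramified cover. The pullback of $\alpha$ by this lift is holomorphic and invariant under the deck group. So it descends to a holomorphic $1$-form on $C$, which does not depend on the lift. Thus the forms $dx+\alpha$ define a holomorphic connection on ${\mathcal P}_m|_C$. A holomorphic connection over a curve is flat, so $c_m\cdot C=0$.

The components of $c_m$ are therefore the Chern classes of line bundles on $U$ that are numerically trivial on the projective set $W$. A numerically trivial line bundle on $W$ has a power algebraically equivalent to zero \cite{Kleiman}. So $c_m|_W$ is torsion, and after shrinking $U$, so is $c_m$. Replacing $m$ by $dm$ multiplies the Chern class by $d$. We may thus assume that $c_m=0$, and then ${\mathcal P}_m$ has a holomorphic section.

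Let $\Sigma\subset X$ be the preimage of the set of points of $Y$ with non-trivial stabilizer. It is a proper algebraic subset. The section gives a map $U\to M/G_m$. Pulling back $M\to M/G_m$ by this map gives an unramified $G_m$-cover of $U\setminus\Sigma$. Let $\widetilde U$ be the normalization of the closure of this cover in the fiber product. We obtain a finite map $\widetilde U\to U=\widetilde U/G_m$, and a $G_m$-equivariant holomorphic map
$$ \sigma:\widetilde U\longrightarrow M $$
lying over $p$.

By Artin's comparison theorem \cite[XVI.4.1]{SGA4}, the first direct image of the constant sheaf $G_m$ under $X\setminus\Sigma\to Z$ has the same stalk at $z$ in the \'etale and in the classical topology. Hence there are an \'etale neighborhood $Z'$ of $z$ and a normal finite algebraic cover $\widetilde X\to X\times_ZZ'$ that restricts to $\widetilde U\to U$ near $W$.

Define $\widetilde\Theta$ by requiring that $K_{\widetilde X}+\widetilde\Theta$ be the pullback of $K_X+\Theta$. Let $\widetilde P$ be a prime divisor of $\widetilde U$ over a prime divisor $P$ of $X$, with ramification index $r$. The subgroup of $G_m$ that fixes $\widetilde P$ pointwise has order $r$, and it fixes $\sigma(\widetilde P)$ pointwise. So $r\leq m(p(P))$. By (\ref{eq:coeff}),
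$$ \mbox{coeff}_{\widetilde P}\,\widetilde\Theta=1-r\,(1-\mbox{coeff}_P\,\Theta)\ \geq\ 0 . $$
After shrinking $Z'$, the divisor $\widetilde\Theta$ is therefore effective. The pair $(\widetilde X,\widetilde\Theta)$ is klt by \cite[Proposition 5.20]{KM}, and $-(K_{\widetilde X}+\widetilde\Theta)$ is ample over $Z'$.

Apply (c) to the Stein factorization of $\widetilde X\to Z'$, on each component of $\widetilde X$. It shows that each connected component of the preimage $\widetilde W\subset\widetilde U$ of $W$ is rationally chain connected. Since $M$ has no rational curves, $\sigma(\widetilde W)$ is finite. So $p(W)$ is finite, and it is a point because $W$ is connected.
\end{proof}

\noindent {\bf Claim 3.} $Y$ is projective, and $K_Y+\Theta_Y$ is nef.

\begin{proof}
Since $Y$ is Moishezon, the pair $(Y,\Theta_Y)$ has a log resolution $p:X\to Y$ with $X$ projective. Let $P_1,\ldots,P_r$ be the exceptional divisors, and let $A$ be a general very ample divisor on $X$. For rational numbers $0<\varepsilon\ll\delta\ll 1$, put
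$$ \Theta=p_{\ast}^{-1}\Theta_Y+(1-\delta)\sum_iP_i+\varepsilon A . $$
Then $(X,\Theta)$ is klt, $\Theta$ is big, and (\ref{eq:coeff}) holds. As $(Y,\Theta_Y)$ is klt,
\begin{equation} \label{eq:disc}
K_X+\Theta=p^{\ast}(K_Y+\Theta_Y+\varepsilon p_{\ast}A)+\sum_id_iP_i\qquad\mbox{with all } d_i>0 .
\end{equation}

Run the program (d). Its steps extract no divisors, so Claim 2 applies inductively to each extremal contraction. Thus every model comes with a bimeromorphic morphism to $Y$ and satisfies (\ref{eq:coeff}). In particular no contraction is of fiber type. We arrive at a morphism $p':X'\to Y$, with $X'$ projective and $K_{X'}+\Theta'$ nef.

By (\ref{eq:disc}), the image of $\sum d_iP_i$ in $X'$ is effective, $p'$-exceptional, and $p'$-nef. It is zero by the negativity lemma, so $p'$ has no exceptional divisors. An ample divisor $A'$ on $X'$ then satisfies $A'=p'^{\ast}p'_{\ast}A'$. Hence $p'$ contracts no curves, and it is an isomorphism because $Y$ is normal. Therefore $Y$ is projective and $K_Y+\Theta_Y+\varepsilon p_{\ast}A$ is nef. Now let $\varepsilon\to 0$.
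\end{proof}

\begin{proof}[Proof of Proposition \ref{propmoi}]
The metric on $E^{\perp}$ defines an orbifold Hermitian metric $g_Y$ on $Y$ with $H=0$. Since $E$ is flat, the Ricci form $\rho$ of $g$ is the pullback of the Ricci form of $g_Y$. By Claim 3, $K_Y+\Theta_Y$ is pseudoeffective. So there is an integrable function $\psi$ on $M$, pulled back from $Y$, such that
$$ -\rho+\sqrt{-1}\,\partial\overline\partial\psi\ \geq\ 0 $$
as a current. Its trace, integrated against the Gauduchon function $w$ of $g$, equals $-\int_MwS$. This is non-positive by Lemma \ref{lemdeg}, so the current is zero. Then $\psi$ is smooth, and the real orbifold first Chern class of $Y$ vanishes.

The orbifold $Y$ is K\"ahler, as its underlying space is projective. By Yau's theorem for orbifolds \cite{Faulk}, it carries a Ricci flat K\"ahler metric. Lemma \ref{lemmodel} and the remark after it show that $g_Y$ is K\"ahler and flat. By Proposition \ref{propsplit}, $R=0$.
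\end{proof}

Propositions \ref{proplow} and \ref{propmoi} together prove Theorem \ref{thm2}.

\section{Manifolds with $a(M)\geq n-2$}

We use two classical facts about the algebraic reduction \cite[\S 12]{Ueno}, after making it holomorphic on a smooth modification of $M$. If $a(M)=n-1$, its general fibers are elliptic curves. If $a(M)=n-2$, they are surfaces of Kodaira dimension at most $0$. The Kodaira dimension and the first Betti number are constant in a connected smooth family of compact surfaces. One type of fiber has to be excluded separately.

\begin{lemma} \label{lemkodaira}
A Kodaira surface admits no generically immersive holomorphic map to a Hermitian manifold with $H\leq 0$.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a map. Passing to a finite cover, we may assume that the surface $F$ is primary, so that it is a principal elliptic bundle over an elliptic curve $C$. The area $V$ of the fibers for $u^{\ast}g$ is continuous on $C$. By Lemma \ref{lemvol} it is subharmonic outside a finite set, so it is a positive constant.

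By Lemma \ref{lemmodel}, $u$ then restricts to an immersion on every fiber. So the horizontal lift of a non-zero holomorphic vector field of $C$ is smooth on all of $F$. By Lemma \ref{lemvol} it is holomorphic on a dense set, and hence everywhere. Together with the vertical field it trivializes $TF$. This is impossible, since a compact complex parallelizable surface is a torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $a(M)=n$, then $M$ is in class ${\mathcal C}$ and \cite{QT} applies. If $a(M)=n-1$, apply Theorem \ref{thm2}(1) to the algebraic reduction.

Let $a(M)=n-2$, and let $F$ be a minimal model of a general fiber. The natural map $F\dashrightarrow M$ is holomorphic and generically immersive. So $F$ is not rational or ruled, as $M$ has no rational curves. It is not a Kodaira surface by Lemma \ref{lemkodaira}, and it is not of class VII by assumption. By the Enriques--Kodaira classification, $F$ is a torus, a K3 surface, an Enriques surface, or a bielliptic surface. All of these are Calabi--Yau in our sense, and Theorem \ref{thm2}(1) applies again.
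\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $c\neq 0$, then $g$ is K\"ahler by \cite{WZ3}. If $c=0$ and $a(M)=n$, it is K\"ahler by \cite{QT}. Let $c=0$ and $a(M)=n-1$. By Theorem \ref{thm1} and \cite{Boothby}, the universal cover is a complex Lie group with a left-invariant metric, and its Lie bracket is $-T$.

By Proposition \ref{propsplit}, $df\circ T$ is the pullback of the torsion of $g_B$, which is zero by Proposition \ref{propmoi}. So $T$ takes values in the line bundle $E$. The condition $\eta=0$ then says that $T(E,\cdot)=0$. Thus the derived algebra is central and has dimension at most one. If it is zero, then $g$ is K\"ahler. Otherwise the Lie algebra is the sum of a Heisenberg algebra and an abelian one.
\end{proof}

\end{document}
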